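\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathcal H}
\newcommand{\Pol}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Invariant linear systems]{Finite dimensionality for all invariant
linear systems on groups of polynomial growth}
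\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the finite dimensionality theorem of Colding-Minicozzi and
Kleiner from the Laplacian to every translation invariant linear system
for which it could hold. On a group of polynomial growth, if the bounded
solutions form a finite dimensional space, then so do the solutions of
growth at most $d$, for every $d$. We give the sharp bound on the
dimension, and compute the dimension of the space of bounded solutions
from the unitary dual.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
Let $G$ be a finitely generated group with a word norm $|\cdot|$, and let
$E$ be a complex Banach space. For $u:G\to E$, $g\in G$ and
$d\in[0,\infty)$, put
$$
(gu)(x)=u(g^{-1}x),\qquad \|u\|_d=\sup_{x\in G}\frac{|u(x)|}{(1+|x|)^d}.
$$

\begin{definition}
\label{defsystem}
A {\bf system} on $G$ is a $G$-invariant linear space $W$ of functions
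$G\to E$ such that, for every $d$, the set $\{u\in W:\|u\|_d\le1\}$ is
compact under pointwise convergence. We write
$W_d=\{u\in W:\|u\|_d<\infty\}$.
\end{definition}

There are two main examples. The first is the space of solutions
$u:G\to\C^n$ of any family of difference equations
\begin{equation}
\label{eqndifference}
\sum_{s\in G}A_s\,u(xs)=0\qquad(x\in G),
\end{equation}
where the $A_s$ are complex matrices, all but finitely many equal to zero.
Harmonic functions on a Cayley graph are of this type.

For the second, let $M$ be a connected regular cover of a closed manifold,
with deck group $G$ and relatively compact fundamental domain $F$. Let $P$
be a linear elliptic operator between vector bundles on $M/G$, with smooth
coefficients and possibly overdetermined. Identify a solution of $Pf=0$ on
$M$ with the function $x\mapsto(x^{-1}f)|_F\in L^2(F)$. By interior
elliptic estimates this gives a system, and $W_d$ consists of the
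solutions which are $O(r^d)$ on balls of radius $r$ about a base point.

Kleiner \cite{kleiner} gave a direct proof of the following theorem of
Colding-Minicozzi \cite{cm}: if $G$ has {\bf weakly polynomial growth},
that is, $\liminf_r r^{-D}|B_G(r)|<\infty$ for some $D$, and $W$ is the
system of harmonic functions, then every $W_d$ is finite dimensional. We
determine all systems for which this conclusion holds.

Such a group has a torsion-free nilpotent subgroup $N$ of finite index
\cite{gromov,wilkie,kleiner}. Let $r_i$ be the rank of the $i$th lower
central quotient of $N$. Let $p(d)$ be the number of monomials of weight at
most $d$ in a set of variables of which $r_i$ have weight $i$; in
particular $p(d)=0$ for $d<0$. These numbers do not depend on $N$. Let
$I\subset\C N$ be the augmentation ideal. A function $f$ on $N$ is a
{\bf polynomial of degree at most $d$} if $I^{\lfloor d\rfloor+1}f=0$.

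\begin{theorem}
\label{thmmain}
Let $G$ have weakly polynomial growth, and let $W$ be a system on $G$ with
$\dim W_0<\infty$.
\begin{enumerate}
\item For every $d\in[0,\infty)$,
$$
\dim W_d\le p(d)\,\dim W_0 .
$$
For every such $G$, there is a nonzero system with equality for all $d$.
\item One can choose $N$, and finitely many unitary characters $\chi_j$ of
$N$, so that for all $d$, $u\in W_d$ and $t\in G$, the function
$x\mapsto u(xt)$ on $N$ equals $\sum_j\chi_jf_j$, with $f_j$ a polynomial
of degree at most $d$.
\item There is a polynomial $Q\in\Z[T]$ such that
$$
\sum_{d=0}^\infty(\dim W_d)\,T^d=\frac{Q(T)}{(1-T)\prod_i(1-T^i)^{r_i}}.
$$
\end{enumerate}
\end{theorem}

The hypothesis on $W_0$ is plainly necessary. No symmetry, positivity or
maximum principle is assumed, and the bound does not involve the order of
the equations.

The hypothesis can be checked on the unitary dual $\widehat G$. Suppose
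that $E$ is a separable Hilbert space. For a unitary representation $\pi$
of $G$ on $\h_\pi$, let $K_\pi$ be the space of Hilbert-Schmidt operators
$\Xi:\h_\pi\to E$ such that all the functions
\begin{equation}
\label{eqnbloch}
x\longmapsto\Xi\,\pi(x)^{-1}\eta\qquad(\eta\in\h_\pi)
\end{equation}
belong to $W$. For the equation (\ref{eqndifference}), $K_\pi$ is the
kernel of $\sum_sA_s\otimes\bar\pi(s)$. For an elliptic operator $P$, it is
the kernel of $P$ twisted by the flat bundle over $M/G$ with holonomy
$\bar\pi$.

\begin{theorem}
\label{thmdual}
Let $G$ have weakly polynomial growth, and let $W$ be a system on $G$ with
values in a separable Hilbert space. Then, in $\{0,1,\ldots,\infty\}$ and
with $\infty\cdot0=0$,
$$
\dim W_0=\sum_{\pi\in\widehat G}\dim\pi\cdot\dim K_\pi .
$$
Hence, for any $d\ge0$, the space $W_d$ is finite dimensional if and only
if this sum is finite.
\end{theorem}

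The group need not be discrete. If $G$ is locally compact and compactly
generated, we use the word norm of a compact symmetric generating
neighborhood of $e$. In Definition \ref{defsystem} we then take continuous
functions and locally uniform convergence.

\begin{theorem}
\label{thmlc}
Let $G$ be a compactly generated locally compact group whose $r$-balls have
Haar measure $O(r^D)$, where $D$ is an integer. If $W$ is a system on $G$
with $\dim W_0<\infty$, then for every integer $d\ge0$,
$$
\dim W_d\le\binom{D+d}{d}\dim W_0 .
$$
\end{theorem}

This covers invariant equations on Lie groups of polynomial growth and,
through their automorphism groups, on vertex-transitive graphs of
polynomial growth. The constant is attained on $\Z^D$.

Here are some consequences of the first two theorems.

\begin{corollary}
\label{corscalar}
Let $G=N$ be finitely generated, torsion-free and nilpotent, and let
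$0\ne a=\sum a_ss\in\C G$. Suppose that the irreducible unitary
representations $\pi$ with $\ker\pi(a)\ne0$ are finitely many characters
$\psi_1,\ldots,\psi_k$. Define $m_j$ by
$\sum a_s\psi_j(s)s\in I^{m_j}\setminus I^{m_j+1}$. Then the solutions of
$\sum a_su(xs)=0$ of growth at most $d$ form a space of dimension
$$
\sum_{j=1}^k\big(p(d)-p(d-m_j)\big).
$$
\end{corollary}

\begin{corollary}
\label{corcovers}
Let $M$ be a connected regular cover of a closed manifold, whose deck group
$G$ is infinite and has weakly polynomial growth.
\begin{enumerate}
\item Let $P$ be a real scalar second order elliptic operator on $M/G$ with
$P1=0$. There is an $m\in\{1,2\}$ such that, for every $d$, the solutions
on $M$ of growth at most $d$ form a space of dimension $p(d)-p(d-m)$.
\item If $M/G$ is a complex manifold, not necessarily K\"ahler, then the
holomorphic functions on $M$ of growth at most $d$ form a space of
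dimension at most $p(d)$. The algebra of all holomorphic functions of
polynomial growth is a polynomial ring in finitely many variables.
\item If $H_q(M;\C)$ is finite dimensional for $q\le k$, then for any
Riemannian metric on $M/G$ and any $d$, the harmonic $k$-forms on $M$ of
growth at most $d$ form a finite dimensional space.
\end{enumerate}
\end{corollary}

The closest earlier work is that of Kuchment-Pinchover \cite{kp}. For
periodic elliptic and difference operators on \emph{abelian} covers, they
showed that finite dimensionality is equivalent to finiteness of the Fermi
surface, and obtained dimension formulas. Their proof rests on the Floquet
transform. Theorems \ref{thmmain} and \ref{thmdual} carry their criterion
over to all groups of polynomial growth, which are not of type I unless
they are virtually abelian.

For symmetric random walks, the polynomial structure and the formula
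$p(d)-p(d-2)$ are due to Alexopoulos \cite{alexopoulos} and
Meyerovitch-Perl-Tointon-Yadin \cite{mpty}. For $d=1$ and the Laplacian on
a vertex-transitive graph, the bound $D+1$ in Theorem \ref{thmlc} is that
of Eberhard-Manners \cite{em}, who prove it without structure theory.
Finite dimensionality in Corollary \ref{corcovers} was known in (1) for
operators in divergence form \cite{cm}, and in (2) for K\"ahler manifolds
and for abelian covers; see \cite{brudnyi,cm,kp}.

\begin{remark}
Unlike \cite{kleiner}, we use Gromov's theorem. The growth hypothesis in
Theorem \ref{thmmain} may therefore be replaced by any other which forces
virtual nilpotence, such as that of \cite{shalomtao}. Subexponential growth
is not enough. On Grigorchuk's torsion group the bounded harmonic functions
are constant, while the Lipschitz ones form an infinite dimensional space,
since otherwise \cite[Section 4]{kleiner} would give an infinite linear
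quotient. We do not decide whether finite dimensionality alone
characterizes polynomial growth.
\end{remark}

\begin{remark}
Infinite dimensional representations cannot be left out of Theorem
\ref{thmdual}. Let $z$ generate the center of the integer Heisenberg group,
and let $|\theta|=1$, with $\theta$ not a root of unity. The equation
$u(xz)=\theta u(x)$ has $K_\pi=0$ for every finite dimensional $\pi$,
although $\dim W_0=\infty$.
\end{remark}

\subsection{Sketch of the proofs}
The method of \cite{cm,kleiner} needs a reverse Poincar\'e inequality,
which a general system does not satisfy. We study instead the spectrum of a
central element $z$ acting on the Banach space $W_d$. Translating an
approximate eigenvector to a point where it is largest, and then repeating
this with slowly varying weights, produces a bounded eigenvector. So the
spectrum is finite, and by a theorem of Gelfand and Hille, $z$ satisfies a
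polynomial equation. Each eigenspace of $z$, twisted by a character, is a
system on the quotient by $z$, and we conclude by induction.

For Theorem \ref{thmdual} we average a solution against its own translates
to obtain a positive definite solution, in the manner of Shnol's theorem,
and run the same induction.

Combining central elements with compactness is an old idea in the study of
positive and bounded solutions \cite{margulis,ls,lin}. Related results on
two-sided ideals in weighted algebras of nilpotent Lie groups appear in
\cite{al}.

\section{Two recentering lemmas}
\label{secrecenter}

In this section $G$ is any finitely generated group and $W$ is a system on
$G$. Each $W_d$ is a Banach space, because its unit ball is closed under
pointwise limits. Also
\begin{equation}
\label{eqntranslate}
\|gu\|_d\le(1+|g|)^d\|u\|_d .
\end{equation}
A {\bf subsystem} is a subspace of $W$ which is itself a system. Finite
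dimensional invariant subspaces and eigenspaces of central elements are
subsystems.

\begin{lemma}
\label{lembounded}
If $W_d\ne0$ for some $d$, then $W_0\ne0$.
\end{lemma}
\begin{proof}
Let $0\ne u\in W_d$. For $R\ge1$, choose $x_R$ at which
$|u(x)|(R+|x|)^{-d}$ is at least half its supremum. Put
$v_R(y)=u(x_Ry)/|u(x_R)|$. Then $v_R\in W$, $|v_R(e)|=1$, and
$$
|v_R(y)|\le2\left(\frac{R+|x_R|+|y|}{R+|x_R|}\right)^d
\le2\left(1+\frac{|y|}{R}\right)^d .
$$
In particular $\|v_R\|_d\le2$. A subsequential limit as $R\to\infty$ is a
nonzero element of $W$ bounded by $2$.
\end{proof}

\begin{lemma}
\label{lemspectrum}
Let $z\in G$ be central. Every point of the spectrum of $z$ on $W_d$ is an
eigenvalue of $z$ on $W_0$.
\end{lemma}
\begin{proof}
By (\ref{eqntranslate}), $\|z^k\|=O(|k|^d)$ as $k\to\pm\infty$, so the
spectrum lies in the unit circle. Every spectral value $\theta$ is thus a
boundary point of the spectrum, and hence an approximate eigenvalue. Take
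$u_i$ with $\|u_i\|_d=1$ and $\|(z-\theta)u_i\|_d\to0$. Choose $x_i$ with
$|u_i(x_i)|\ge\frac12(1+|x_i|)^d$, and put
$$
v_i=(1+|x_i|)^{-d}\,x_i^{-1}u_i .
$$
Then $|v_i(e)|\ge\frac12$ and $\|v_i\|_d\le1$. Since $z$ commutes with
$x_i$, (\ref{eqntranslate}) also gives $\|(z-\theta)v_i\|_d\to0$. A
subsequential pointwise limit is a nonzero $v\in W_d$ with $zv=\theta v$.
Now apply Lemma \ref{lembounded} to the subsystem $\ker(z-\theta)$.
\end{proof}

We will combine this with the theorem of Gelfand and Hille \cite{hille}: if
an operator $S$ on a Banach space has spectrum $\{1\}$ and
$\|S^k\|=O(|k|^n)$ as $k\to\pm\infty$, where $n$ is an integer, then
$(S-1)^{n+1}=0$. By Riesz projections and (\ref{eqntranslate}), it has the
following consequence.

\begin{lemma}
\label{lemhille}
If $z\in G$ has finite spectrum on $W_d$, then
$\prod_{j=1}^k(z-\theta_j)=0$ on $W_d$ for some $\theta_1,\ldots,\theta_k$
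in the spectrum, possibly repeated.
\end{lemma}

\section{The proof of Theorem \ref{thmmain}}

\subsection{Passing to a nilpotent subgroup}
\label{subsecpass}
Let $\B\subset W_0$ be a finite dimensional $G$-invariant subspace. For
Theorem \ref{thmmain} we take $\B=W_0$; another choice will be made in
Section \ref{secdual}. The subgroup $N$ preserves the sup norm on $\B$. So
the closure of its image in $GL(\B)$ is a compact nilpotent Lie group,
whose identity component is a torus. After replacing $N$ by a finite index
subgroup, we may assume that $\B$ is spanned by joint eigenvectors of $N$.

Write $G=Nt_1\sqcup\ldots\sqcup Nt_n$, and identify $u\in W$ with the
function $x\mapsto(u(xt_1),\ldots,u(xt_n))$ from $N$ to $E^n$. The
inclusion $N\to G$ is a quasi-isometry, so $W$ becomes a system on $N$ with
the same spaces $W_d$.

\subsection{Induction along a central series}

\begin{definition}
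A {\bf core} of a system $W$ is a finite dimensional subspace
$\B\subset W_0$, spanned by joint eigenvectors of the group, such that
$W'\cap\B\ne0$ for every subsystem $W'$ with $W'_0\ne0$.
\end{definition}

In the situation of Theorem \ref{thmmain}, $W_0$ is a core of $W$ as a
system on $N$.

\begin{proposition}
\label{propcore}
Let $W$ be a system on a finitely generated nilpotent group $N$, with a
core $\B$. Then each $W_d$ is a finite dimensional $N$-module with one
dimensional composition factors, and $W_0=\B$.
\end{proposition}
\begin{proof}
We prove the first assertion by induction on the length of a central series
of $N$ with cyclic factors. If $N$ is trivial, every line in $W$ is a
subsystem, so $W=\B$.

Otherwise let $z$ generate the smallest nontrivial term of the series. By
Lemma \ref{lemspectrum} and the definition of a core, every spectral value
of $z$ on $W_d$ is an eigenvalue of $z$ on $\B$. So Lemma \ref{lemhille}
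applies. Let $F_i$ be the kernel of $\prod_{j\le i}(z-\theta_j)$ on $W_d$.
Then $0=F_0\subset\ldots\subset F_k=W_d$, and $\prod_{j<i}(z-\theta_j)$
embeds $F_i/F_{i-1}$ equivariantly in $W_d\cap\ker(z-\theta_i)$. It
therefore suffices to treat a subsystem $W'=\ker(z-\theta)$, where $\theta$
is an eigenvalue of $z$ on $\B$.

Some joint eigenvector in $\B$ has a character $\chi$ with
$\chi(z)=\theta$, and $\chi$ is unitary. For the pointwise product
$\chi u$ we have
\begin{equation}
\label{eqntwist}
g(\chi u)=\chi(g)^{-1}\,\chi\cdot(gu).
\end{equation}
Hence $\chi W'$ is an invariant space of functions on $N/\langle z\rangle$.
With the quotient word norm, the map $u\mapsto\chi u$ preserves every
$\|\cdot\|_d$, and it matches subsystems with subsystems. So $\chi W'$ is a
system on $N/\langle z\rangle$ with core $\chi(\B\cap W')$, and the
induction hypothesis applies.

Finally, $N$ acts isometrically on the finite dimensional space $W_0$,
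which is therefore a direct sum of invariant lines. Each of these lines is
a subsystem, and so lies in $\B$.
\end{proof}

\subsection{Solutions are polynomials times characters}
An extension of one character of $N$ by a different one always splits.
Indeed, it amounts to an affine action of $N$ on $\C$ with nontrivial
linear part, and it splits if there is a fixed point. The image of $N$ is
nilpotent and contains a map $\phi$ which is not a translation. It contains
no nontrivial translation, since the iterated commutators of one with
$\phi$ never vanish. So the image is abelian, and fixes the unique fixed
point of $\phi$.

It follows that $W_d=\bigoplus_\chi W_d^\chi$, where all composition
factors of $W_d^\chi$ equal $\chi$. A nonzero summand contains an invariant
line, which lies in $W_0$ by Lemma \ref{lembounded}. Thus only the finitely
many characters occurring in $W_0$ appear. By (\ref{eqntwist}), the
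functions in $\chi W_d^\chi$ are polynomials. Part (2) of the theorem now
follows from a standard fact, whose proof we include.

\begin{lemma}[cf. \cite{mpty}]
\label{lemdegree}
A polynomial $f$ on $N$ has degree at most $d$ if and only if
$\|f\|_d<\infty$.
\end{lemma}
\begin{proof}
Put $m=\lfloor d\rfloor+1$. Suppose that $\|f\|_d<\infty$, and fix
$x,g_1,\ldots,g_m\in N$. Since $N$ acts unipotently on the span of the
translates of $f$, the map
$$
(k_1,\ldots,k_m)\longmapsto(g_1^{k_1}\cdots g_m^{k_m}f)(x)
$$
is an ordinary polynomial on $\Z^m$. It is $O(|k|^d)$, so its degree is
less than $m$. Its mixed difference $((g_1-1)\cdots(g_m-1)f)(x)$ therefore
vanishes, and $I^mf=0$.

Conversely, suppose that $I^mf=0$. Write $x^{-1}=\prod_i(1+(s_i-1))$ as a
product of $|x|$ generators, and expand $f(x)=(x^{-1}f)(e)$. There are
$O((1+|x|)^{m-1})$ nonzero terms, each taken from a fixed finite set.
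\end{proof}

\subsection{Counting dimensions}
We use Quillen's theorem \cite{quillen}: the graded algebra
$U=\bigoplus_kI^k/I^{k+1}$ is the enveloping algebra of the graded complex
Lie algebra $\mathfrak n$ associated with the lower central series of $N$.
Here $\dim\mathfrak n_i=r_i$. By the Poincar\'e-Birkhoff-Witt theorem, $U$
is a noetherian domain, and $\dim\C N/I^{d+1}=p(d)$ for integers $d$. Let
$\Pol$ be the space of scalar polynomials on $N$, and $\Pol_d$ the subspace
of those of degree at most $d$. Then $\Pol_d=(\C N/I^{d+1})^*$, so
$\dim\Pol_d=p(d)$.

Fix $\chi$, and put $V_d=\chi W_d^\chi$ and $V=\bigcup_dV_d$. By Lemma
\ref{lemdegree}, $V_d$ is the set of polynomials in $V$ of degree at most
$d$. In particular we may take $d$ to be an integer. The space $V_0$
consists of constants, so we regard it as a subspace of $E^n$. Choose a
linear projection $\varpi:E^n\to V_0$. The map
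$$
V_d\longrightarrow\Pol_d\otimes V_0,\qquad f\longmapsto\varpi\circ f,
$$
is equivariant, and injective on $V_0$. Every nonzero submodule of $V_d$
contains a nonzero invariant vector, so the map is injective. Summing over
$\chi$ gives the inequality in (1).

For equality, take $N$ normal in $G$, and let $W$ consist of the scalar
functions on $G$ killed by some power of $I$. By Lemma \ref{lemdegree},
$\dim W_d=[G:N]\,p(d)$ for all $d$. So $W$ is a system attaining the bound.

For (3), the space $L=\bigoplus_d(V_d/V_{d-1})^*$, where $V_{-1}=0$, is a
graded right $U$-module. An element of $V_d$ killed by $I^d$ lies in
$V_{d-1}$. Dually, $L$ is generated by its finite dimensional part of
degree zero. It remains to see that the Hilbert series $H_L$ of a finitely
generated nonnegatively graded $U$-module lies in
$\Z[T]\cdot\prod_i(1-T^i)^{-r_i}$. This is clear if $\mathfrak n=0$.
Otherwise take a nonzero central $Z\in\mathfrak n_i$. The kernel $L'$ and
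cokernel $L''$ of $Z$ on $L$ are finitely generated over the enveloping
algebra of $\mathfrak n/\C Z$, and
$$
(1-T^i)H_L=H_{L''}-T^iH_{L'} .
$$
Induction on $\dim\mathfrak n$ completes the proof. \qed

\section{The proof of Theorem \ref{thmdual}}
\label{secdual}

\subsection{Finding a positive definite solution}

\begin{lemma}
\label{lemshnol}
Let $W'$ be a system with values in a separable Hilbert space $E$, on a
group $N$ of polynomial growth. If $W'_0\ne0$, then $W'_0$ contains a
nonzero function $x\mapsto\Xi\pi(x)^{-1}\eta$, where $\pi$ is a unitary
representation of $N$ and $\Xi$ is Hilbert-Schmidt.
\end{lemma}
\begin{proof}
Let $0\ne u\in W'_0$, and choose $k$ with $\sum_x(1+|x|)^{-k}<\infty$. For
$R\ge1$, let $\omega_R(x)$ be the multiple of $(1+|x|/R)^{-k}$ with
$\sum\omega_R|u|^2=1$. Then
\begin{equation}
\label{eqnweight}
(1+|y|/R)^{-k}\le\frac{\omega_R(x)}{\omega_R(xy)}\le(1+|y|/R)^k .
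\end{equation}
Define operators on $E$ by
$$
\Psi_R(y)a=\sum_x\omega_R(x)\,\langle a,u(x)\rangle\,u(xy).
$$
For each $a\in E$, the function $\Psi_R(\cdot)a$ is an absolutely
convergent combination of translates of $u$, so it lies in $W'_0$. By
Cauchy-Schwarz and (\ref{eqnweight}), $\|\Psi_R(y)\|\le(1+|y|/R)^{k/2}$.
Compactness and a diagonal argument give a sequence $R\to\infty$ along
which every $\Psi_R(y)$ converges strongly to an operator $\Phi(y)$, with
$\Phi(\cdot)a\in W'_0$ for all $a$.

Put $f_R=\omega_R^{1/2}u$. By (\ref{eqnweight}), $\Psi_R(y'^{-1}y)$ differs
in norm by $o(1)$ from the positive definite kernel
$\sum_xf_R(xy)f_R(xy')^*$. So $\Phi(y'^{-1}y)$ is positive definite, and
the GNS construction gives $\Phi(y)=\Xi\pi(y)^{-1}\Xi^*$. The operator
$\Xi$ is Hilbert-Schmidt, because $\tr\Psi_R(e)=1$ implies
$\tr\Phi(e)\le1$.

It remains to show that $\Phi(e)\ne0$. The set
$\{v(e):v\in W',\ \|v\|_k\le1\}$ is compact. So for every $\epsilon>0$
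there is an orthogonal projection $\Pi$ of finite rank with
$|(1-\Pi)v(e)|\le\epsilon\|v\|_k$ for all $v\in W'_k$. Taking $v=x^{-1}u$
gives
$$
|(1-\Pi)u(x)|^2\le\epsilon^2\sum_y|u(xy)|^2(1+|y|)^{-2k}.
$$
Multiply by $\omega_R(x)$, sum over $x$, and use (\ref{eqnweight}):
$$
1-\tr(\Pi\Psi_R(e))\le\epsilon^2\sum_y(1+|y|)^{-k}.
$$
For small $\epsilon$ the right side is at most $\frac12$. Then
$\tr(\Pi\Phi(e))\ge\frac12$, and we take $\eta=\Xi^*a$ for any $a$ with
$\Phi(e)a\ne0$.
\end{proof}

\subsection{Constructing a core}
Let $\B\subset W_0$ be the span of the functions (\ref{eqnbloch}), with
$\pi\in\widehat G$ and $\Xi\in K_\pi$. It is $G$-invariant. For
inequivalent irreducible representations $\pi_1,\ldots,\pi_l$, the image of
$\C G$ is strongly dense in $\bigoplus_iB(\h_{\pi_i})$, by von Neumann's
density theorem. Hence the natural map from the algebraic sum
$\bigoplus_\pi K_\pi\otimes\h_\pi$ onto $\B$ is injective, and $\dim\B$ is
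the sum in the theorem. If this is infinite, there is nothing to prove.

Assume that $\dim\B<\infty$, and choose $N$ as in Section
\ref{subsecpass}. By Proposition \ref{propcore}, it suffices to show that
$\B$ is a core of $W$ as a system on $N$.

Let $W'$ be an $N$-subsystem with $W'_0\ne0$. Lemma \ref{lemshnol} gives a
nonzero $w\in W'_0$ with $w(xt_i)=\Xi_i\sigma(x)^{-1}\eta$ for $x\in N$,
where $\sigma$ is a unitary representation of $N$. Let $\pi$ be the induced
representation of $G$ on $\bigoplus_it_i^{-1}\h_\sigma$, and put
$\Xi(t_i^{-1}\zeta)=\Xi_i\zeta$. Then $w(g)=\Xi\pi(g)^{-1}\eta$ for all
$g\in G$. Restrict $\pi$ and $\Xi$ to the closed span of $\pi(G)\eta$.
Since $W_0$ is invariant and norm closed, we then have $\Xi\in K_\pi$.

The unit ball of $W_0$ is weak* compact in
$\ell^\infty(G;E)=\ell^1(G;E)^*$. By the Krein-\v Smulian theorem, $W_0$ is
the annihilator of a countable set of functions $\alpha\in\ell^1(G;E)$.
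Membership of $K_\pi$ is therefore expressed by the countably many
equations
$$
\sum_{x\in G}\pi(x)\,\Xi^*\alpha(x)=0 .
$$
Write $\pi$ as a direct integral of irreducible representations $\pi_s$;
any such decomposition will do. The vector $\eta$ and the Hilbert-Schmidt
operator $\Xi$ decompose into square integrable fields $\eta_s$ and
$\Xi_s$. The equations above hold for $(\pi_s,\Xi_s)$ for almost every $s$.
So $w=\int\Xi_s\pi_s(\cdot)^{-1}\eta_s\,ds$ is an integral of elements of
the finite dimensional space $\B$, and $w\in\B$. Thus $\B$ is a core, and
$W_0=\B$.

The last assertion of the theorem follows from Theorem \ref{thmmain}. \qed

\section{Proof of the corollaries using Theorems \ref{thmmain} and
\ref{thmdual}}

\subsection{A single equation}
Let $A$ be an $N$-equivariant endomorphism of $\Pol$. It preserves each
$\Pol_d$. Its adjoint is a compatible family of endomorphisms of the left
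modules $\C N/I^{d+1}$, and so is right multiplication by an element $b$ of
the $I$-adic completion of $\C N$. Let $m\in\{0,1,\ldots,\infty\}$ be the
order of $b$. Since $U$ is a domain, multiplication by $b$ raises orders by
exactly $m$. So its image in $\C N/I^{d+1}$ has dimension $p(d-m)$, and
\begin{equation}
\label{eqnkernel}
\dim(\Pol_d\cap\ker A)=p(d)-p(d-m).
\end{equation}

\begin{proof}[Proof of Corollary \ref{corscalar}]
By Theorem \ref{thmdual}, $W_0$ is spanned by the $\psi_j$. So we may take
$N=G$ in the proof of Theorem \ref{thmmain}. That proof shows that $W_d$ is
the direct sum of the spaces $W\cap\psi_j\Pol_d$. The function $\psi_jf$ is
a solution exactly when $\sum a_s\psi_j(s)f(xs)=0$. Now apply
(\ref{eqnkernel}) with $b=\sum a_s\psi_j(s)s$.
\end{proof}

\subsection{Equations with a maximum principle}
In parts (1) and (2) of Corollary \ref{corcovers}, bounded solutions are
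constant. We recall the argument of \cite{ls,lin}. Suppose that a bounded
solution $f$ is invariant under one term of the upper central series of
$N$, and let $z$ lie in the next term. Put $c=\sup\re(zf-f)$. The action of
$z$ on the translates of $f$ commutes with that of $N$. By cocompactness,
some limit $f'$ of $N$-translates of $f$ is such that $\re(zf'-f')$ attains
the maximum value $c$. By the strong maximum principle this function is
constant. Then $\re(z^kf'-f')=kc$ for all $k$, so $c=0$. Applying this to
$\pm f$ and $\pm if$ gives $zf=f$. By induction $f$ descends to the compact
manifold $M/N$, and so it is constant.

Theorem \ref{thmmain} and its proof now show, in both cases, that
$\dim W_d\le p(d)$, and that $W_d$ consists of the solutions killed by
$I^{\lfloor d\rfloor+1}$.

\begin{proof}[Proof of Corollary \ref{corcovers}(1)]
Let $C=C^\infty(M/N)$, and let $\F$ be the space of smooth functions on $M$
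killed by a power of $I$. Choose $\phi\in C_c^\infty(M)$ with
$\sum_{x\in N}x\phi=1$. The map
$$
C\otimes\Pol\longrightarrow\F,\qquad
a\otimes q\longmapsto a\sum_{x\in N}q(x)\,x\phi ,
$$
is equivariant and is the identity on the invariant vectors $C$. So it is
injective. It is also surjective, by induction on the degree: an $f$ with
$I^{d+1}f=0$ defines a linear map $I^d/I^{d+1}\to C$, and every such map
comes from an element of $C\otimes\Pol_d$.

We may thus regard $P$ as an equivariant operator on $C\otimes\Pol$. Let
$P_0$ be its restriction to $C$. Then $P-P_0\otimes1$ is equivariant and
kills invariant vectors, so it lowers degrees. The operator $P_0$ has index
zero and kernel $\C1$. Write $C=\C1\oplus C'=\C w\oplus P_0C$. The block of
$P$ from $C'\otimes\Pol$ to $P_0C\otimes\Pol$ is invertible, being an
isomorphism plus a term which lowers degrees. Its Schur complement is an
equivariant endomorphism $A$ of $\Pol$, and $\F\cap\ker P\cong\ker A$ as
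$N$-modules. So (\ref{eqnkernel}) gives the formula, with $m\ge1$ because
constants are solutions.

Suppose that $m\ge3$, so that $\Pol_2\subset\ker A$. Choose a surjection
$\xi:N\to\Z$. Scale the isomorphism so that $1$ corresponds to $1$, and let
$f_1,f_2$ be the solutions corresponding to $\xi,\xi^2$. Then
$$
xf_2=f_2-2\xi(x)f_1+\xi(x)^2\qquad(x\in N).
$$
Evaluating on a compact set whose $N$-translates cover $M$, we see that
$\re f_2$ is nonconstant and attains a minimum. This contradicts the
maximum principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcovers}(2)]
The dimension bound was proved above. Restriction to an $N$-orbit is an
equivariant algebra homomorphism $\bigcup_dW_d\to\Pol$. It is injective on
constants, and hence injective. Now $\Pol$ is the ring of regular functions
on the complex Malcev completion $\mathbf N$ of $N$. The image
$\mathcal A$ is invariant under $\mathbf N$, by Zariski density.

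Let $\mathbf H$ be the closed subgroup of those $g\in\mathbf N$ with
$q(g)=q(e)$ for all $q\in\mathcal A$. Then
$\mathcal A\subset\C[\mathbf N/\mathbf H]$. By noetherianity, some finitely
generated invariant subalgebra $\mathcal A'\subset\mathcal A$ defines the
same subgroup $\mathbf H$. The affine variety of $\mathcal A'$ contains
$\mathbf N/\mathbf H$ as a dense orbit. Orbits of unipotent groups on
affine varieties are closed \cite{rosenlicht}, so
$\mathcal A'=\C[\mathbf N/\mathbf H]=\mathcal A$. Finally, a homogeneous
space of a complex unipotent group is an affine space.
\end{proof}

\subsection{Harmonic forms}

\begin{proof}[Proof of Corollary \ref{corcovers}(3)]
After passing to a finite index subgroup, we may assume that $G$ is
nilpotent and, by the Lie-Kolchin theorem, that the composition factors of
$H_q(M;\C)$ for $q\le k$ are characters. Let $\X$ be the finite set of
these characters, which need not be unitary.

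For $\pi\in\widehat G$, the space $K_{\bar\pi}$ consists of the harmonic
$k$-forms on $M/G$ with coefficients in the flat bundle defined by $\pi$.
By integration by parts, it embeds in $H^k(M/G;\h_\pi)$. It is finite
dimensional when $\pi$ is a character. By Theorem \ref{thmdual}, it is
enough to show that this cohomology group vanishes for $\pi\notin\X$. In
view of the spectral sequence
$$
\Ext^j_{\C G}(H_q(M;\C),\h_\pi)\Longrightarrow H^{j+q}(M/G;\h_\pi),
$$
we need only show that $H^*(G;\psi^{-1}\pi)=0$ for every $\psi\in\X$.

Let $Z$ be the kernel of $\psi^{-1}\pi$. The nilpotent group $G/Z$ is
nontrivial, so it has a central element $z\ne e$. By Schur's lemma, $z$
acts in $\psi^{-1}\pi$ as a scalar $\lambda\ne1$. The group $Z$ is finitely
generated and nilpotent, so
$H^q(Z;\psi^{-1}\pi)=H^q(Z;\C)\otimes\psi^{-1}\pi$, with $H^q(Z;\C)$ finite
dimensional. The action of $G$ on $H^q(Z;\C)$ is unipotent, as one sees by
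intersecting $Z$ with a central series of $G$. Therefore $z-1$ is
invertible on $H^q(Z;\psi^{-1}\pi)$. But $z-1$ induces zero on the
cohomology of $G/Z$ with any coefficients, because $z$ is central. Hence
$H^*(G/Z;H^q(Z;\psi^{-1}\pi))=0$, and the Hochschild-Serre spectral
sequence finishes the proof.
\end{proof}

\section{The proof of Theorem \ref{thmlc}}

By Losert's structure theorem \cite{losert}, $G$ has closed normal
subgroups $\{e\}=G_0\subset G_1\subset\ldots\subset G_l=G$ such that each
factor $G_i/G_{i-1}$ is either compact, or isomorphic to some
$\R^a\times\Z^b$ with relatively compact orbits under conjugation by $G$.
Give these factors rank $0$ and $a+b$ respectively, and let $h$ be the sum
of the ranks. Integrating over successive quotients shows that $r$-balls
have measure at least $cr^h$, so $h\le D$. We prove by induction on $l$
that
$$
\dim W_d\le\binom{h+d}{d}\dim W_0 .
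$$
The case $l=0$ is trivial. We may assume that $W=\bigcup_dW_d$. The proofs
of Lemmas \ref{lembounded} and \ref{lemhille} apply without change. Put
$A=G_1$, and let $k$ be its rank.

\subsection{Descending to $G/A$}
The representation of $G$ on $W_0$ is continuous, and unitary for a
suitable inner product. Let $\X$ be the finite set of irreducible
representations of $A$ occurring in it. For a $G$-orbit $O\subset\X$, let
$W^O$ be the sum of the $A$-submodules of $W$ isomorphic to members of $O$.
It is a subsystem, being cut out by the equations $\alpha u=0$, where
$\alpha\in\C A$ vanishes in all members of $O$.

The functions $x\mapsto u(x)\otimes x^{-1}\lambda$, with $u\in W^O$ and
$\lambda\in W_0^*$, span a system isomorphic to $W^O\otimes W_0^*$. Its
$A$-invariant elements form a system $\widetilde W$ on $G/A$, with
$\widetilde W_d\cong\Hom_A(W_0,W^O_d)$. All members of $O$ have the same
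dimension, and the same multiplicity in $W_0$. So $\dim\widetilde W_d$ is a
fixed positive multiple of $\dim W_d^O$. Apply the induction hypothesis to
$\widetilde W$ and sum over $O$. For $W'=\bigoplus_OW^O$, this gives
\begin{equation}
\label{eqnsemisimple}
\dim W'_d\le\binom{h-k+d}{d}\dim W_0 .
\end{equation}

Suppose that $A$ is compact. Integration over $A$ defines the isotypic
projection of $W$ onto $W'$, which commutes with $G$. Its kernel is a
subsystem with no nonzero bounded element, so it vanishes by Lemma
\ref{lembounded}. Then (\ref{eqnsemisimple}) is the required bound.

\subsection{The abelian factors}
Now let $A=\R^a\times\Z^b\subset\R^k$. The closure $C$ of the image of $G$
in $\operatorname{Aut}(A)\subset GL(k,\R)$ is a compact group, and it
preserves $\X$.

Let $\theta$ be a spectral value on $W_d$ of some $z\in A$. We repeat the
proof of Lemma \ref{lemspectrum}. At each of the two recenterings, $z$ is
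replaced by a sequence of conjugates, which subconverges in the compact set
$Cz$. We obtain $0\ne v\in W_0$ and $z'\in Cz$ with $z'v=\theta v$. So
$\theta\in\{\chi(z):\chi\in\X\}$, and by Lemma \ref{lemhille}, $z$
satisfies a polynomial equation on $W_d$.

Similarly, recentering a joint eigenvector of $A$ with character $\chi$
gives a bounded one with character in $C\chi$. So $\chi\in\X$, and all
joint eigenvectors of $A$ lie in $W'$.

Choose finitely many elements generating a dense subgroup of $A$. Their
joint eigenvectors are joint eigenvectors of $A$. Apply the filtration in
the proof of Proposition \ref{propcore} to these elements in turn. It
follows from (\ref{eqnsemisimple}) that $\dim W_d<\infty$.

Thus $W_d$ is the sum of its generalized eigenspaces $W_d^\chi$, for
$\chi\in\X$. On $W_d^\chi$ there are commuting nilpotent operators
$n_1,\ldots,n_k$ such that, in multi-index notation,
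$$
zu=\chi(z)\sum_j\frac{z^j}{j!}\,n^ju\qquad(z\in A\subset\R^k).
$$
By (\ref{eqntranslate}), $n^j=0$ for $|j|>d$. Fix $x\in G$, and evaluate
this identity at $x$ for all $z\in(1+|x|)\{0,\ldots,d\}^k$. The left side is
$O((1+|x|)^d)$. By interpolation, $(n^ju)(x)=O((1+|x|)^{d-|j|})$, that is,
$n^ju\in W_{d-|j|}$.

Let $F_m$ be the set of $u\in W_d^\chi$ with $n^ju=0$ whenever $|j|>m$. The
map $u\mapsto(n^ju)_{|j|=m}$ embeds $F_m/F_{m-1}$ in $\binom{k+m-1}{m}$
copies of the $\chi$-eigenspace of $W'_{d-m}$. Summing over $\chi$ and $m$,
and using (\ref{eqnsemisimple}), we get
\begin{align*}
\dim W_d&\le\sum_{m=0}^d\binom{k+m-1}{m}\binom{h-k+d-m}{d-m}\dim W_0\\
&=\binom{h+d}{d}\dim W_0 .
\end{align*}
\qed

\end{document}
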